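\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\MT}{\mathfrak{G}_{MT}^{\max}(0)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
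\newtheorem{remark}[Theorem]{Remark}

\title{Missing Frobenius traces in genus zero, without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Vissuet showed that the elliptic curves over $\Q$ whose Galois image lies in a genus zero group with a missing trace form fifty explicit families. The known proofs enumerate subgroups of $\GL_2(\Z/m\Z)$ by computer. We give a proof that can be checked by hand, starting from the same published table of genus zero congruence subgroups. The enumeration is replaced by Hensel lifting and a lemma on quadratic characters, and the machine computation of the cubic entanglements is replaced by Kummer theory.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an elliptic curve $E$ over $\Q$ and an integer $r$, and write $a_p(E)=p+1-\#E(\F_p)$ at the primes of good reduction. For $E$ without complex multiplication, Lang and Trotter \cite{LT} predicted that
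\[
\#\{p\le X : a_p(E)=r\}\sim C_{E,r}\frac{\sqrt X}{\log X}.
\]
The constant $C_{E,r}$ vanishes exactly when the image of the torsion representation $\rho_E:G_\Q\to\GL_2(\Zh)$ has no element of trace $r$. In that case $r$ is called a \emph{missing Frobenius trace} for $E$.

\begin{example}
If $E$ has a rational point of order $3$, then $a_p(E)\equiv 1+p\not\equiv1 \bmod 3$ for good $p>3$. Let $E'$ be the twist of $E$ by its discriminant $\Delta$. Whenever $a_p(E')$ is odd, Frobenius has order $3$ on $E'[2]$, so $\Delta$ is a square modulo $p$ and $a_p(E')=a_p(E)$. Hence $E'$ misses the class $1\bmod 6$.
\end{example}

We say that a subgroup $G\subseteq\GL_2(\Zh)$ \emph{misses a trace} if $\tr G\ne\Zh$. The genus of an open subgroup $G$ is that of the modular curve attached to $\pm G$. As in \cite{JV}, consider the open subgroups with $\det G=\Zh^\times$ that miss a trace, and let $\MT$ be the set of those that are maximal and have genus zero. The symbol $\dot\subseteq$ denotes containment up to conjugacy. For $j\notin\{0,1728\}$ and $d\neq0$, put
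\[
\cE(j,d):\quad dy^2=x^3+\frac{108j}{1728-j}\,x+\frac{432j}{1728-j}.
\]
Our purpose is to give a simpler proof of the main theorem of Jones and Vissuet \cite{JV}.

\begin{Theorem}\label{main}
Let $E$ be an elliptic curve over $\Q$ with $j_E\notin\{0,1728\}$. The following are equivalent.
\begin{enumerate}
\item There is a group $G\in\MT$ with $\rho_E(G_\Q)\,\dot\subseteq\,G$.
\item $E\simeq_\Q\cE\big(j(t_0),d(t_0,D_0)\big)$ for one of the fifty pairs $(j,d)$ in Tables \ref{tab1} and \ref{tab2} and some $t_0,D_0\in\Q$. In row $(9,4)$ the value $t_0=\infty$ is also allowed.
\end{enumerate}
\end{Theorem}

The fifty families are those of \cite{JV}, written more compactly. The statement printed there needs a few corrections, as Vissuet \cite{V} has pointed out. The ones made here are listed in Remark \ref{misprints}.

The proof has two steps. The first is group-theoretic.

\begin{Theorem}\label{groups}
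Suppose that $G\in\MT$ contains a matrix $c\in\GL_2(\Z)$ with trace $0$ and determinant $-1$. Then $G$ is conjugate to a subgroup of one of the fifty groups in Definition \ref{fifty}.
\end{Theorem}

In \cite{JV} the groups are found by bounding the $\GL_2$-level in terms of the $\SL_2$-level and then searching by computer, through $\SL_2$-levels as large as $96$. Vissuet \cite{V} repairs and sharpens the level bound, repeats the enumeration, and extends it through genus two; that proof is also computational. We use neither a level bound nor a search. We lift traces from modulo $4$ and modulo $\ell$, and then study a few characters. Most of the groups of composite level come from twisting as in the example, or from the three alternatives in Lemma \ref{quadratic}.

The second step finds the models. Since nearly all of the groups are defined by equalities between characters, it is enough to compute each character once. For the cubic entanglements of level $14$, a short computation in $\Q(\sqrt{-3})$ replaces the elimination and the resolution of a plane curve of degree $13$ in \cite{JV}.

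Several ingredients come from earlier work. The fifty groups, and their description by entanglements, are due to \cite{JV}. Obstructions for curves with an isogeny of prime degree were studied by David, Kisilevsky and Pappalardi \cite{DKP}. Lemmas \ref{hensel} and \ref{two}(b) are variants of the trace lifting in \cite[\S3]{JV} and \cite[Lemma 2]{V}. Cubic twists of $X_1(7)$ appear in \cite{GRSS}.

Section \ref{prelim} contains the lemmas on traces, and Section \ref{class} proves Theorem \ref{groups}. Section \ref{fields} computes the characters, Section \ref{models} deduces Theorem \ref{main}, and Section \ref{tables} contains the tables.

\subsection{Remarks on computation}
No step below calls for a computer. Like \cite{JV} and \cite{V}, we take as input the table of genus zero congruence subgroups of Cummins and Pauli \cite{CP}. That table was itself produced by machine, and Proposition \ref{CP} records what we read from it. We also quote classical formulas for $X_0(n)$ and $X_1(n)$, and the four known $j$-maps in Proposition \ref{known}.

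\section{Notation and group-theoretic preliminaries}\label{prelim}

All subgroups are closed. For $G\subseteq\GL_2(\Zh)$ we write $G(m)$ for its reduction modulo $m$ and $G_p$ for its projection to $\GL_2(\Z_p)$. Viewing $\GL_2(\Z_p)$ as a factor of $\GL_2(\Zh)$, we put $G^{(p)}=G\cap\GL_2(\Z_p)$. This is a normal subgroup of $G_p$. Recall that $G$ contains the pro-$p$ part of each of its elements.

Let $\ve$ be the sign character of $\GL_2(\F_2)\simeq S_3$. For an odd prime $\ell$, let $\chi_\ell$ be the Legendre symbol of the determinant. Let $\chi_4$ and $\chi_8$ be the characters of the determinant belonging to $\Q(i)$ and $\Q(\sqrt2)$. On matrices that are upper triangular modulo $\ell$, let $a,b\in\F_\ell^\times$ be the diagonal entries and $\alpha,\beta$ their Legendre symbols, so that $\alpha\beta=\chi_\ell$. For $\ell=7$ we also use the cubic characters
\[
\lambda_0=a^2,\qquad\lambda_1=b^{-2},\qquad\lambda_2=(b/a)^2 .
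\]
We put $e=\sm0100$, write $\slt$ for the matrices of trace zero over $\F_p$, and take orthogonal complements with respect to $\tr(AB)$.

\subsection{Lifting traces}
Let $q=p$ be an odd prime, or let $p=2$ and let $q\ge4$ be a power of $2$. For $H\subseteq\GL_2(\Z_p)$, define the subspace $L_q(H)=\{A\bmod p: I+qA\in H\}$ of $M_2(\F_p)$.

\begin{lemma}\label{hensel}
If $g\in\GL_2(\Z_p)$ is not orthogonal to $L_q(H)$, then $\tr(gH)\supseteq\tr g+q\Z_p$.
\end{lemma}
\begin{proof}
Choose $u=I+qA\in H$ with $\tr(gA)$ a unit. Since $u^{p^k}\equiv I+qp^kA \bmod qp^{k+1}$, the powers of $u^{p^k}$ change the trace by any multiple of $qp^k$ modulo $qp^{k+1}$. Now approximate successively.
\end{proof}

\begin{lemma}\label{odd}
Let $\ell$ be odd, let $G\subseteq\GL_2(\Z_\ell)$ have full determinant, and let $H$ be a normal subgroup with $\det H\supseteq1+\ell\Z_\ell$. Put $L=L_\ell(H)$.
\begin{enumerate}
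\item[(a)] $I\notin L^\perp$.
\item[(b)] Suppose that $L\supseteq\slt$, or that $G(\ell)$ is upper triangular and $L$ contains the upper triangular matrices in $\slt$. Then $\tr(gH)\supseteq\tr g+\ell\Z_\ell$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $\det^{\ell-1}\bmod\ell^2$ induces a character of order $\ell$ on $H(\ell)$ that is invariant under $G(\ell)$. It is nontrivial on some unipotent $u$. By \cite[Proposition 15]{Se}, $G(\ell)$ lies in a Borel subgroup or contains $\SL_2(\F_\ell)$. In either case some element of non-square determinant preserves the fixed line of $u$. It conjugates $u$ to $u^k$ with $k\not\equiv1 \bmod \ell$, a contradiction.

(b) By Lemma \ref{hensel} it is enough to show that $L^\perp$ has no invertible element. In the first case $L^\perp=0$ by (a). In the second, $L^\perp\subseteq\langle I,e\rangle$. If $L^\perp$ contained $I+ye$, it would contain a conjugate $I+kye$ with $k\ne1$, and hence $I$.
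\end{proof}

\begin{lemma}\label{modl}
Let $H\subseteq\GL_2(\F_\ell)$ have full determinant. Then $\tr H=\F_\ell$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\ell\in\{3,5,7\}$ and $-I\in H$.
\item[(b)] $\ell\in\{7,13\}$, $H$ is upper triangular, and $a$ takes at least three values on $H\cap\SL_2(\F_\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $H$ in $\PGL_2(\F_\ell)$ has even order, so the trace $0$ occurs. We are therefore done whenever $H$ contains all scalars.

(a) For $\ell=3$ use $\pm I$. For $\ell=5$ or $7$, choose $g$ of determinant $2$ or $3$ respectively, and let $t=\tr g$. If $t=0$, then $-I$ and $g^2$ generate the scalars. Let $t\neq0$. For $\ell=5$ use $\pm g^{\pm1}$. For $\ell=7$, the matrices $\pm I,\pm g^{\pm1},\pm g^{-2}$ suffice unless $t=\pm1$, and then $g^8=3I$.

(b) Let $A$ be the group of pairs $(a,b)$; we argue up to exchanging $a$ and $b$. We are done if $A\supseteq\mu_n\times\F_\ell^\times$ with $n>1$. For $\ell=7$ this holds, since $A$ contains $\mu_3^2$ and $(1,-1)$. For $\ell=13$, either $A$ contains $\mu_4^2$ and one of $(1,3),(9,9)$, or it contains $\mu_3^2$ and one of $(1,5),(-1,8)$. Only the last possibility needs attention. There $A$ contains $(1,1),(1,3),(1,-3),(-1,2)$, whose traces $2,4,11,1$ represent the four cosets of $\mu_3$.
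\end{proof}

\subsection{The prime $2$}
Put $\omega=\sm0{-1}1{-1}$, $\sigma=\sm0110$ and $\cO=\Z_2[\omega]$. Then $M_2(\Z_2)=\cO\oplus\cO\sigma$, and the normalizer of $\langle\omega\rangle$ is $\cN=\cO^\times\cup\cO^\times\sigma$. The same holds modulo every power of $2$. An element $g\in\cO\sigma$ has trace zero, so $g^2=-\det g$. Modulo $2$, the set $\cO\sigma$ consists of $0$ and the three involutions. Hence $V=I+2\cO\sigma \bmod 4$ is a normal subgroup of order $4$ in $\GL_2(\Z/4\Z)$, with complement $\cN(4)$. We define
\[
\varphi:\GL_2(\Zh)\longrightarrow\GL_2(\Z/4\Z)/V\simeq\cN(4),\qquad P=\{g\in\SL_2(\Z_2):\varphi(g)=1\}.
\]
If $\ve(g)=1$, then $\varphi(g)=\kappa u$ with $\kappa\in\langle\omega\rangle$ and $u\in\{\pm1,\pm\sqrt{-3}\}$, where $\sqrt{-3}=1+2\omega$. The trace of $g$ modulo $4$ is then as follows.
\begin{equation}\label{mod4}
\begin{array}{c|c|ccc}
u&\chi_4&\kappa=1&\kappa=\omega&\kappa=\omega^2\\\hline
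\pm1&1&2&\mp1&\mp1\\
\pm\sqrt{-3}&-1&0&\pm1&\mp1
\end{array}
\end{equation}
We regard $\kappa$ as a character of $\ker\ve$ with values in $\mu_3\subseteq\F_7^\times$. On the subgroup where $\ve=\chi_4$ we have $\varphi(g)\in\pm\langle\omega,\sigma\rangle$, and the sign is a character $\psi$. Conjugation by $\sigma$ inverts $\kappa$, and conjugation by $\sqrt{-3}$ replaces $\psi$ by $\psi\ve$. So, up to conjugacy, only $\kappa^{\pm1}$ and the restriction of $\psi$ to $\ker\ve$ matter.

\begin{lemma}\label{two}
Let $g\in\GL_2(\Z_2)$.
\begin{enumerate}
\item[(a)] A subgroup of $P$ that maps onto $V$ is equal to $P$.
\item[(b)] The set $\tr(gP)$ contains $\tr g+4\Z_2$, except possibly for the class $\varphi(g)(9+\det g)\bmod16$ when $\varphi(g)=\pm1$. If $\ve(g)=-1$, then $\tr(gP)=2\Z_2$.
\item[(c)] Suppose that $H\subseteq\GL_2(\Z_2)$ contains $P$ and $h^2$, where $h$ is a pro-$2$ element of determinant $5$. Then $\tr(gH)\supseteq\tr g+4\Z_2$.
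\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $A$ is an involution modulo $2$, then $(I+2A)^2\equiv I+4(A+I)\bmod8$. The three matrices $A+I$ span $\slt$, and repeated squaring gives the higher layers.

(b) If $g$ is not scalar modulo $2$, apply Lemma \ref{hensel} with $L_4(P)=\slt$. If moreover $\ve(g)=-1$, then multiplication by $V$ reaches both even classes modulo $4$, because the product of two distinct involutions has trace $1$.

Now let $g\equiv I\bmod2$ and $\delta=\det g$. If $\delta\equiv3\bmod4$, the matrices congruent to $I$ with determinant $\delta$ form two conjugate cosets of $P$. Among them is a matrix $\sm12{2y}{r-1}$ for each $r\in4\Z_2$. If $\delta\equiv1\bmod 4$, we may change the sign of $g$ so that $\varphi(g)=1$. Then $gP$ contains a matrix $\sm12{2y}{r-1}$ with $y$ odd for each $r\equiv5+\delta\bmod8$, and a matrix $\sm14{4y}{r-1}$ for each $r\equiv1+\delta\bmod16$.

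(c) We have $\varphi(h^2)=\pm1$ and $\det h^2\equiv9\bmod16$, so the exceptional classes for $g$ and $gh^2$ differ.
\end{proof}

\begin{lemma}\label{quadratic}
Suppose that $G\subseteq\GL_2(\Zh)$ contains $P$ and that $3$ divides $|G(2)|$. Let $\Lambda$ be a finite group of quadratic characters of $G$, and let $X$ be a coset of their common kernel. If $\tr X$ omits a class modulo $4$, then one of the following holds on $G$:
\begin{enumerate}
\item[(i)] $\ve\in\Lambda$ and $\ve\neq1$;
\item[(ii)] $\ve=1$ and $\chi_4\in\Lambda$;
\item[(iii)] $\ve=\chi_4$, and $\psi$ agrees on $\ker\ve$ with an element of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ is stable under multiplication by squares and commutators. It is therefore stable under an element with $\varphi=\omega$, and under $P$ by Lemma \ref{two}(a). Suppose that (i), (ii) and (iii) all fail. If $\ve=1$, then $\chi_4$ takes both values on $X$, and \eqref{mod4} gives every class.

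Otherwise $\ve$ takes both values on $X$, so the even classes occur by Lemma \ref{two}(b). If $\ve=\chi_4$, then $\psi$ takes both values on $X\cap\ker\ve$. If $\ve\ne\chi_4$, there is an $h\in G$ with $\ve(h)=-1$ and $\chi_4(h)=1$, and then $\varphi(h^2)=-1$. In both cases \eqref{mod4} gives the two odd classes.
\end{proof}

\subsection{The fifty groups}
For $\ell\in\{3,5\}$, let $\cS_\ell\subseteq\GL_2(\F_\ell)$ be the preimage of a subgroup $S_4\subseteq\PGL_2(\F_\ell)$. It maps onto $S_3$, and the sign of this map is $\chi_\ell$.

We also need some groups of level $9$. For $n\in\{0,\pm3\}$ put $\theta_n=\sm01n0$, and let $M_n$ be generated by $\diag(1,-1)$ and the units of $(\Z/9\Z)[\theta_n]$. Let $M_{\rm s}$ be the group of invertible matrices $\sm{x}{3y}{3z}{\pm x}$. By \cite{El}, up to conjugacy there is just one proper subgroup $M_{\rm E}\subseteq\GL_2(\Z/9\Z)$ with full determinant that maps onto $\GL_2(\F_3)$. The kernel of this map consists of scalars.

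\begin{Definition}\label{fifty}
The fifty groups are the subgroups of $\GL_2(\Zh)$ defined by the conditions below. Here $B(\ell)$ stands for ``upper triangular modulo $\ell$'', and the number of groups is given in brackets.
\begin{enumerate}
\item[1.] $B(2)$. [1]
\item[2.] $B(\ell)$ and $a=\det^k$, or $B(\ell)$ and $a=\ve\det^k$, for $\ell\in\{3,5,7\}$ and $k\bmod(\ell-1)$. [24]
\item[3.] $B(\ell)$ and $\ve=\chi_\ell$, for $\ell\in\{3,7\}$. [2]
\item[4.] $\ve=\chi_4$, together with one of: $\psi=1$; \ $g\bmod4\in\cN(4)$ and $\psi=\chi_8$; \ $B(7)$ and $\psi=\chi_7$; \ $B(3)$ and $\psi=\eta$, for $\eta\in\{\chi_3,\alpha,\beta\}$. [6]
\item[5.] $B(3)$, $\ve=1$ and $\chi_4=\eta$, for $\eta\in\{\alpha,\beta\}$. [2]
\item[6.] $B(7)$ and $\ve=1$, together with one of: $\kappa=\lambda_2$; \ $\kappa=\lambda_i$ and $\alpha=\eta$, for $i\in\{0,1\}$ and $\eta\in\langle\chi_4,\chi_7\rangle$. [9]
\item[7.] $g\bmod\ell\in\cS_\ell$, with image $g \bmod 2$ in $S_3\simeq\GL_2(\F_2)$, for $\ell\in\{3,5\}$. [2]
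\item[8.] $g\bmod9\in M$, for $M\in\{M_{\rm s},M_0,M_{-3},M_{\rm E}\}$. [4]
\end{enumerate}
A group is \emph{of type $n$} if it is conjugate to a subgroup of a group in item $n$.
\end{Definition}

\begin{lemma}\label{miss}
Each of the fifty groups misses a trace.
\end{lemma}
\begin{proof}
An odd trace forces $\ve=1$ and $\kappa\neq1$. Under $B(3)$ or $B(7)$, trace $0\bmod\ell$ forces $b=-a$ and $\chi_\ell=-1$. Under $B(3)$, trace $2\bmod3$ forces $\alpha=\beta=1$. Together with \eqref{mod4}, these remarks give the following.

Type 1 misses $1\bmod2$. In type 2, the odd traces have the form $x^k+x^{1-k}$ modulo $\ell$ with $x\in\F_\ell^\times$, so they lie in at most $\ell-1$ classes. Type 3, and type 6 with $\kappa=\lambda_2$, miss $\ell\bmod2\ell$. So does type 7, because a matrix of trace zero has projective order $2$.

Type 4 misses $1\bmod4$ if $\psi=1$, $\ell\bmod4\ell$ if $\psi=\chi_\ell$, and $5\bmod12$ if $\psi\in\{\alpha,\beta\}$. If $\psi=\chi_8$, an element of trace $2\bmod4$ has the form $\psi\cdot(I+4A)$, and its trace is $2\psi\chi_8=2\bmod8$. So $6\bmod8$ is missed. Type 5 misses $8\bmod12$.

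In type 6 with $\kappa=a^2$, trace $2\bmod4$ forces $\chi_4=1$ and $a=\pm1$. The traces $1$ and $-1$ modulo $7$ then require $(a,b)=(-1,2)$ and $(1,-2)$. These pairs have the same $\chi_7$ and opposite $\alpha$, so one of them does not occur. The case $\kappa=\lambda_1$ is symmetric.

In type 8, a trace divisible by $3$ is divisible by $9$. This is clear for $M_{\rm s}$ and $M_n$. For $M_{\rm E}$, note that $g^2=\tr(g)g-\det g$ is then scalar modulo $3$, and hence modulo $9$.
\end{proof}

\begin{lemma}\label{nine}
For $n=\pm3$, the cover $X_{M_n}\to X_0(3)$ has degree $9$ and ramification index $3$ at every cusp. The genus is $0$ for $n=-3$ and $1$ for $n=3$.
\end{lemma}
\begin{proof}
The group $M_n$ has index $36$, and its elements of determinant one are the $x+y\theta_n$ with $x^2-ny^2=1$. The unipotent ones are the $I+3ye$, which gives the claim about cusps. There are thus six cusps, and no elliptic points of order $2$. The genus is $1-e_3/3$, where $e_3$ counts the elliptic points of order $3$. Finally, $e_3>0$ exactly when one of the above elements has trace $-1$, that is, when $ny^2\equiv-3\bmod9$ is solvable.
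\end{proof}

\section{Determining the missing trace groups of genus zero}\label{class}

We identify congruence subgroups with their closures in $\SL_2(\Zh)$, and we use the labels of \cite{CP} without the superscript $0$. Thus 2A is $\ker\ve$, and 3B, 5B, 7B, 13A are the groups $\Gamma_0(\ell)$. The groups 3A, 4A and 5C come from normalizers of non-split Cartan subgroups, and 5A comes from $\cS_5$. The group 3C is the preimage of a cyclic group of order $4$ in $\SL_2(\F_3)$. The groups 9C and 9D have index $3$ in 3B and 3C respectively, with the same reductions modulo $3$. Both cusps of 9D have width $9$.

\begin{proposition}[{\cite{CP}}]\label{CP}
Let $S\ni-I$ be a congruence subgroup of genus zero and level $N$. Assume that $|S(2)|\ne2$ and that $S$ is normalized by an integer matrix of determinant $-1$. Then, up to conjugacy, one of the following holds.
\begin{enumerate}
\item[(I)] $N$ is a power of $2$, possibly $1$. If $S(8)\subseteq\cN(8)$, then $N=8$ and $S$ has an elliptic point of order $2$.
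\item[(II)] $N>1$ is a power of $3$ and the index of $S$ is at most $36$; or $N=5$; or $N=7$ and the index is at most $42$; or $N=13$ and $S$ has index at most $3$ in $\Gamma_0(13)$; or $N=25$ and $S$ has index at most $2$ in $\Gamma_0(25)$.
\item[(III)] $S$ has an elliptic point of order $2$ and has index at most $2$ in $\prod_pS_p$. It is one of the following, where $\rm 30A=3A\cap10B$.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
S&\rm6B&\rm6E&\rm18D&\rm10B&\rm10D&\rm26A&\rm12A,12F&\rm15B,15C,30A\\\hline
\text{proper }S_p&\rm3A&\rm3C&\rm9D&\rm5B&\rm5C&\rm13A&\rm4A,3A&\rm3A,5B
\end{array}
\]
\item[(IV)] $N$ is even with one odd prime factor $\ell$, and $S$ is one of the following subgroups of ${\rm 2A}\cap S_\ell$. Except for {\rm 6I} and {\rm 12I}, which are trivial modulo $2$, they have elliptic points of order $3$, so that $|S(2)|=3$.
\[
\begin{array}{c|c|c|c|c|c}
S&\rm6A&\rm10A,10E&\rm6C,12B,6I,6J,18C,12I&\rm18B,36A&\rm14B,28A,14C\\\hline
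S_\ell&\SL_2(\Z_3)&\rm5A&\rm3B&\rm9C&\rm7B\\
\text{relative index}&3&1,3&1,2,3,3,3,6&1,2&1,2,3
\end{array}
\]
\end{enumerate}
\end{proposition}

To read this from the genus zero table, discard the groups with $|S(2)|=2$. Discard also 11A, 14A, 15A, 18A and 21A, which are not normalized by an integer matrix of determinant $-1$.

We now begin the proof of Theorem \ref{groups}. Put $S=\pm G\cap\SL_2(\Zh)$ and let $N$ be its level. Since $G\cap S$ has index at most $2$ in $S$, the group $G$ contains the squares in $S$ and the pro-$p$ subgroups of $S$ for odd $p$. In particular $\SL_2(\Z_p)\subseteq G$ for $p\nmid2N$. Every coset of $\SL_2(\Z_p)$ has all traces, so $G\cdot\GL_2(\Z_p)$ has the same traces as $G$. By maximality $\GL_2(\Z_p)\subseteq G$, and we ignore these primes from now on.

If $3\nmid|G(2)|$, then $G$ is of type 1. So assume that $3$ divides $|G(2)|$. The normal subgroup $S(2)$ then cannot have order $2$, and Proposition \ref{CP} applies. Conjugating $G$ does not change the class of $S$, because $G$ has full determinant. We may therefore assume that $\omega\in G_2$. The group $G(4)\cap V$ is stable under $\omega$, so it is $V$ or trivial. If it is trivial, then $\varphi$ is injective on $G(4)$, so $\langle\omega\rangle$ is normal in $G(4)$. Thus
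\begin{equation}\label{dich}
V\subseteq G(4)\qquad\text{or}\qquad G(4)\subseteq\cN(4).
\end{equation}

\subsection{The case (I)}
We identify $G$ with $G_2$. If $V\subseteq G(4)$, the commutators of $\omega$ with lifts of $V$ generate $P$. By Lemma \ref{two}(c), $G(4)$ misses a trace. Lemma \ref{quadratic} with $\Lambda=1$ then shows that $G$ is of type 4.

Suppose instead that $G(4)\subseteq\cN(4)$. Then $\ve(c)=-1$, since otherwise $(I-c)/2$ would reduce to an idempotent of rank one in the field $\cO/2\cO$. Apply the Frattini argument to the Sylow subgroup $\langle\omega\rangle$ of $G\cap\ker\ve\cap\ker\det$. It shows that every value of $(\ve,\det)$ on $G$ is taken on $G\cap\cN$. This has two consequences.
\begin{itemize}
\item The group $Z$ of scalars in $G$ contains $-\det g$ whenever $g\in G$ and $\ve(g)=-1$. In particular $Z=\Z_2^\times$ unless $\ve$ factors through $\det$.
\item If $(\ve,\det)$ takes the value $(1,\delta)$ with $\delta\equiv3\bmod4$, then $G$ contains some $u_\delta=x+y\sqrt{-3}$ with $x,y\in\Z_2$ and $x^2+3y^2=\delta$. Its trace $2x$ is congruent to $\delta-3$ modulo $8$.
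\end{itemize}

We first show that $4\Z_2\subseteq\tr G$. The space $L_4(G)$ is stable under $\omega$, so it contains the reduction of $\cO\sigma$ or lies in that of $\cO$. In the first case, apply Lemma \ref{hensel} to $c$. In the second, $\omega$ acts trivially on both layers of the $2$-group $\ker(G(8)\to G(2))$, and so centralizes it. Hence $G(8)\subseteq\cN(8)$. By (I), $N=8$ and $S$ contains some $w$ with $w^2=-I$ and $\ve(w)=-1$. It follows that $S\subseteq G$ and $Z=\Z_2^\times$. Now Lemma \ref{hensel} applied to $c$ gives $8\Z_2$, and $Zu_{-1}$ gives $4\Z_2^\times$.

We turn to the other traces. If $Z=\Z_2^\times$, they all occur on $Z\cup Z\omega$. So $\ve$ factors through $\det$, and since $\ve(c)=-1$ it equals $\chi_4\chi_8$ or $\chi_4$.

If $\ve=\chi_4\chi_8$, then $Z$ contains all units congruent to $1$ or $3$ modulo $8$. From $u_3^2=\tr(u_3)u_3-3$ we get $\tr u_3^2\equiv-6\bmod16$ and $\tr(\omega u_3^2)\equiv3\bmod8$. The $Z$-multiples of $I,u_3^2,\omega,\omega u_3^2$ then give all remaining traces, a contradiction.

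So $\ve=\chi_4$, and $Z\supseteq1+4\Z_2$. Up to a power of $\omega$, each $g\in G\cap\ker\ve$ has the form $\psi(g)(I+4A)$. For such a matrix, $\tr g\equiv2\psi(g)\chi_8(g)\bmod8$ and $\tr(\omega g)\equiv-\psi(g)\bmod4$. Since a trace is missed, $\psi\chi_8$ or $\psi$ is trivial on $G\cap\ker\ve$. Thus $G$ is of type 4.

\subsection{The case (II)}
Let $\ell$ be the prime dividing $N$. Since $\SL_2(\Z_2)\subseteq S$, the group $G^{(2)}$ contains $P$, $\omega$ and $-I$. Moreover $G$ contains an element $(s,\pm I)$ with $s\in\SL_2(\Z_2)$ and $\ve(s)=-1$. Let $H$ be the $\ell$-adic projection of $G\cap\ker\ve$. According to the sign, either $g_\ell\in H$ for all $g\in G$, or $\ve(g)g_\ell\in H$ for all $g\in G$. So $H$ has full determinant and $\pm H=\pm G_\ell$.

By Lemma \ref{two}(b), if $t\in\tr H$, then $\tr G$ contains $(r,t)$ for all odd $r$ and $(r,\pm t)$ for all even $r$, with the same sign as above. Hence $H$ misses a trace. It suffices to show that $H(\ell)$ is triangular with $a=\det^k$, or that $H$ is of type 8. Then $G$ is of type 2 or 8.

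Suppose first that $H(\ell)$ misses a trace. By Lemma \ref{odd}(b) this is automatic for $\ell\geq5$; note that $H(\ell)$ is triangular when $N=13$ or $25$, because it normalizes $S(\ell)$. Lemma \ref{modl} gives $\ell\ne13$ and $-I\notin H(\ell)$. So $H_1=H(\ell)\cap\SL_2(\F_\ell)$ has odd order.

For $\ell=7$, the index bound leaves $|H_1|\in\{7,21\}$, and Lemma \ref{modl}(b) excludes $21$. For $\ell=5$ we have $|H_1|\in\{1,3,5\}$, and a Sylow $2$-subgroup of $H(5)$ is cyclic of order $4$. If $|H_1|=3$, the square of its generator is a non-scalar involution centralizing $H_1$. This is impossible, since the centralizer is $\F_{25}^\times$. So for each $\ell$ we have $|H_1|\in\{1,\ell\}$, and $\det$ identifies $H(\ell)/H_1$ with $\F_\ell^\times$. Therefore $H(\ell)$ is triangular in some basis, and $a$ is a power of $\det$.

It remains to treat $\ell=3$ with $\tr H(3)=\F_3$. The last argument shows that $-I\in H(3)$. So $H$ contains $-I$ and $c$, and we may take $c=\diag(1,-1)$. Put $L=L_3(H)$. By Lemmas \ref{hensel} and \ref{odd}(a), all unit traces occur. Hence $L$ is orthogonal to every element of trace zero in $H(3)$. There are three possibilities for $H(3)$.
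\begin{itemize}
\item It is the diagonal group. Then $L\subseteq c^\perp$, so $H(9)\subseteq M_{\rm s}$.
\item It contains all monomial matrices. Those of trace zero span $\slt$, so $L$ is the line of scalars. The index of $H(9)$ is then $27$ times that of $H(3)$, and is at most $36$. So $H(9)$ is conjugate to $M_{\rm E}$.
\item It is a Borel subgroup, say the upper one. Then $L\subseteq\langle I,e\rangle$. Choose $u\in H$ with $u\equiv I+e\bmod3$. The matrix $(cu)^2=\tr(cu)cu-\det(cu)$ lies in $I+3L$ modulo $9$, which forces $\tr(cu)\equiv0\bmod9$. So $u\equiv x+y\theta_n \bmod 9$ for some $n\in\{0,\pm3\}$. Since $-I$, $c$, $u$ and $I+3L$ generate $H(9)$, we get $H(9)\subseteq M_n$. Lemma \ref{nine} excludes $n=3$.
\end{itemize}

\subsection{The case (III)}
We show that this case cannot occur. Since $S$ contains some $w$ with $w^2=-I$, we have $S\subseteq G$.

We claim that $G_p\cap\SL_2(\Z_p)=S_p$ for all $p$. The quotient $G_p/S_p$ is abelian, and the commutator subgroup of $\GL_2(\Z_p)$ has index at most $2$ in $\SL_2(\Z_p)$. This proves the claim when $S_p$ is one of the maximal subgroups 3A, 4A, 5B, 5C, 13A.

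There remains $p=3$ for 6E and 18D. Here the elements of $S$ with $\ve=1$, and in particular the commutators of $G$, are $\pm I$ modulo $3$. The normalizer of $S(3)$ has order $16$ and commutator subgroup $S(3)$, so $|G(3)|=8$. Thus $[G_3\cap\SL_2(\Z_3):S_3]$ is a power of $3$. It divides $[G_2\times G_3:G]=[G_2:G^{(2)}]$, which is a power of $2$ because $\omega\in G^{(2)}$. The claim follows.

Consequently $G$ has index at most $2$ in $\prod_pG_p$. So $G^{(p)}$ has index at most $2$ in $G_p$, and contains all squares, including $-I$. We will obtain a contradiction by showing that $\tr G^{(p)}=\Z_p$ for every $p\mid 2N$.

Let $p=2$. By the claim we may assume that $G_2$ contains the preimage of $\cN(4)$. Then $G^{(2)}$ meets this preimage in a subgroup $H$ of index at most $2$. The group $H$ contains $\omega$ and all scalars, since these are squares in $\cN$. This gives all traces outside $4\Z_2$. Taking commutators with $\omega$ shows that $L_4(H)$ contains the reduction of $\cO\sigma$. If $\ve$ is nontrivial on $H$, Lemma \ref{hensel} gives $4\Z_2$. Otherwise $H\supseteq\cO^\times$, which has all traces.

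Let $p$ be odd, and suppose that $G^{(p)}$ has full determinant. Lemmas \ref{modl} and \ref{odd}(b) give all traces unless $S$ is 18D. In that case Lemmas \ref{hensel} and \ref{odd}(a) give the unit traces. The reduction of $G^{(3)}$ has order $4$, so it contains a conjugate $c'$ of $\diag(1,-1)$. The plane $L_3(S_3)\subseteq\slt$ lies in $L_3(G^{(3)})$. It has no nonzero nilpotent element, because the cusps of 9D have width $9$. It therefore differs from $c'^\perp\cap\slt$, and Lemma \ref{hensel} gives $3\Z_3$.

Finally, suppose that $\det G^{(p)}\ne\Z_p^\times$. Then $G^{(p)}=G_p\cap\ker\chi_p\supseteq S_p$. So $S_p$ is a direct factor of $S$, although $S\ne\prod_{p'}S_{p'}$. This forces $S=\rm30A$ and $p=3$. Then $G^{(3)}$ is the full preimage of the quaternion group in $\GL_2(\F_3)$, which has all traces.

\subsection{The case (IV)}
Suppose first that $S$ is 6A or 10E. Then $G(\ell)\subseteq\cS_\ell$, so $G(2\ell)$ maps to $S_3\times S_3$. By Goursat's lemma, the image of $S$ is the graph of an automorphism of $A_3$. The normalizer of this graph has order $18$, with quotient $S_3$. The image of $G$ in this quotient is abelian, and it has even order because $\chi_\ell\neq1$. So the image of $G$ in $S_3\times S_3$ has order $6$, and is the graph of an automorphism of $S_3$. All such automorphisms are inner, so $G$ is of type 7.

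\subsubsection{Reduction modulo $4\ell$}
For the other groups in (IV) we claim that
\begin{equation}\label{red}
\tr(g_2G^{(2)})\supseteq\tr g_2+4\Z_2,\qquad\tr(g_\ell G^{(\ell)})\supseteq\tr g_\ell+\ell\Z_\ell\qquad(g\in G).
\end{equation}
It will follow that $G(4\ell)$ misses a trace.

If $S$ is 10A, then $G$ contains $P$, $\omega$ and $S_5$, since these lie in the subgroup of $S$ generated by squares. Also $G(5)=\cS_5$. Otherwise $\ell\in\{3,7\}$, and $G(\ell)$ is the full Borel subgroup. The group ${\rm 4A}\cap\Gamma_0(\ell)$ has genus $1$ for $\ell=3$ and $2$ for $\ell=7$, so \eqref{dich} gives $V\subseteq G(4)$. The $\ell$-component of a commutator in $G$ is pro-$\ell$. Taking pro-$2$ parts of commutators of lifts of $V$ and $\omega$, we again get $P\subseteq G$.

Choose a pro-$2$ element $h\in G$ with $\det h_2=5$ and $\det h_\ell=1$. Then $h_\ell=\pm I$ if $\ell\in\{3,7\}$, and $h_\ell\in S_5\subseteq G$ if $\ell=5$. So $h_2^2\in G^{(2)}$, and Lemma \ref{two}(c) gives the first half of \eqref{red}.

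For $\ell\ge5$, the group $G^{(\ell)}$ contains every pro-$\ell$ element of $G_\ell$, and Lemma \ref{odd}(b) gives the second half. Let $\ell=3$. The index of $S$ in $\rm2A\cap3B$ divides $6$, so $L_3(G^{(3)})\cap\slt$ has codimension at most one in $\slt$. Its orthogonal complement in $\slt$ is fixed by $I+e$, and so lies in $\langle e\rangle$. If $|S(2)|=3$, take a pro-$3$ element of $G$ with $3$-adic determinant $4$, multiply it by an element of $G\cap S$ to make it trivial modulo $2$, and pass to the pro-$3$ part. This shows that $\det G^{(3)}\supseteq1+3\Z_3$, and Lemma \ref{odd}(b) applies. If $S$ is 6I or 12I, then $G^{(3)}$ contains the Sylow pro-$3$ subgroup of $S_3$. We can then make $g_3$ non-scalar modulo $3$ without changing its trace modulo $3$, and apply Lemma \ref{hensel}. This proves \eqref{red}.

\subsubsection{The prime $\ell=3$}
Let $\Lambda=\langle\alpha,\beta\rangle$. The trace modulo $3$ is constant on each coset of the common kernel, and all three values occur. So some coset omits a class modulo $4$. The alternatives (i), (ii) and (iii) of Lemma \ref{quadratic} say respectively that $G$ is of type 2 or 3, of type 5, or of type 4.

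\subsubsection{The prime $\ell=5$}
Since $S_5\subseteq G$, the image in $\cS_5$ of an element of $G$ can be changed freely, keeping its determinant $\delta$ and its $2$-component. This gives every trace modulo $5$ if $\delta=\pm1$, the traces $0,\pm2$ if $\delta=2$, and the traces $0,\pm1$ if $\delta=3$. So the elements $c$, $I$ and $\omega$ account for all classes modulo $20$ that are $0$, $2$ or $3$ modulo $4$.

Suppose that some $g\in G$ has trace $1\bmod4$. Then $\varphi(g^{-1}\omega^k)=\varphi(g)$ for some $k$. The two elements have determinants $\delta^{\pm1}$ modulo $5$, and together they account for the remaining classes. So no such $g$ exists. By Lemma \ref{quadratic} with $\Lambda=1$, $G$ is of type 4.

\subsubsection{The prime $\ell=7$}
Suppose first that $(a^2,b^2)$ maps $G\cap\ker\varphi$ onto $\mu_3^2$. Then $(a,b)$ can be multiplied by any element of $\mu_3^2$ without changing $\varphi$. Since $\mu_3-\mu_3=\F_7$, an element with $\chi_7=-1$ can in this way be given any trace modulo $7$. So the coset $\chi_7=-1$ omits a class modulo $4$. By Lemma \ref{quadratic} with $\Lambda=\langle\chi_7\rangle$, $G$ is of type 3 or 4.

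Otherwise one of the cubic characters $\lambda_0,\lambda_1,\lambda_2,(ab)^2$ factors through $\varphi$. An element with $\ve=-1$ inverts $\omega$, so $\ve=1$ on $G$, and we may assume that this character is $\kappa$. It is not $(ab)^2$, because $|S(2)|=3$. Assume that $G$ is not of type 6. The argument below is symmetric in $a$ and $b$, so we may suppose that $\kappa=a^2$ and $\alpha\notin\langle\chi_4,\chi_7\rangle$.

The image of $(\varphi,a,b)$ is abelian, so its $2$-part and $3$-part can be varied separately. In particular $a$, $b$ and $\chi_4$ can be prescribed independently. Given $r\bmod4$ and $t\bmod7$, we use \eqref{mod4} to find an element with these traces, always taking $b=t-a$.
\begin{itemize}
\item If $r$ is even, take $a=\pm1$ with $a\ne t$, and the appropriate value of $\chi_4$.
\item If $r$ is odd and $t=0$, take $\chi_4=\chi_7=-1$. Then adjust the $3$-part so that $b=-a$ and $\kappa$ has the required value.
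\item If $r$ is odd and $\psi$ is trivial on $G\cap\ker\chi_4$, then $u$ is constant on the coset $\chi_4=-1$. On that coset, take $a\ne t$ with the required value of $a^2$.
\item In the remaining case $r$ is odd and $t\ne0$. The elements with $u=-r$ show at least two of the four sign patterns $(\alpha,\beta)$. The pairs $(a,t-a)$ with $a^2\ne1$ show three, so some pattern is common to both. Up to sign, suitable pairs are $(2,6),(3,5),(4,4)$ for $t=1$; $(3,6),(4,5),(5,4)$ for $t=2$; and $(2,1),(4,6),(5,5)$ for $t=3$.
\end{itemize}
So $G(28)$ has all traces, a contradiction. This completes the proof of Theorem \ref{groups}. \qed

\section{Preliminaries on division fields}\label{fields}

Let $K$ be $\Q$ or a rational function field over $\Q$, and let $E/K$ have invariant $j\notin\{0,1728\}$. We pull back the characters of Section \ref{prelim} along $\rho_E$. We write $[x]$ for the character of $K(\sqrt x)$, and $\sim$ for equality modulo squares. By the Weil pairing, $\chi_3,\chi_4,\chi_5,\chi_7,\chi_8$ are $[-3],[-1],[5],[-7],[2]$. In terms of the usual invariants of any model, $E\simeq\cE(j,d)$ exactly when $d\sim2c_4c_6$. The curve $\cE(j,d)$ has a model of discriminant
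\[
\Delta=2^{18}3^{12}d^6j^2/(j-1728)^3 .
\]

\subsection{Quadratic characters}

\begin{lemma}\label{psi}
We have $\ve=[j-1728]$. If $j=1728-s^2$, then $\psi=[sjd]$ on $\ker\ve$.
\end{lemma}
\begin{proof}
Classically $\ve=[\Delta]$, and the commutator subgroup $V\langle\omega\rangle$ of $\SL_2(\Z/4\Z)$ has fixed field $K(i,\Delta^{1/4})$; see \cite[pp.~172--173, 218--220]{LT}. If $\Delta=-m^2$, this field is $K(i,\sqrt{2m})$, because $(1+i)^4=-4$. Here $m=2^93^6d^3j/s^3$.
\end{proof}

For $\ell\in\{3,7\}$, a rational subgroup $C\subseteq E$ of order $\ell$ corresponds to a solution $h\in K$ of $j=J_\ell(h)$, where
\[
J_3(h)=\frac{(h+27)(h+3)^3}{h},\qquad J_7(h)=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h}.
\]
Passing to $E/C$ exchanges $a$ and $b$, and replaces $h$ by $729/h$ or $49/h$ respectively. The curve $X_0(9)$ is the cover $h=x^3-27$ of $X_0(3)$. For these formulas see \cite{Ma}. We have $J_\ell-1728=B_\ell^2/h$ and $J_\ell\sim A_\ell/h$, where
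\begin{align*}
A_3&=(h+27)(h+3),& B_3&=h^2+18h-27,\\
A_7&=(h^2+13h+49)(h^2+5h+1),& B_7&=h^4+14h^3+63h^2+70h-7.
\end{align*}
Put $d_\ell(h)=-2A_\ell(h)B_\ell(h)$. The functions $h_i$, $v_i$ and $w$ used below are defined in Section \ref{tables}.

\begin{lemma}\label{alpha}
For $E=\cE(J_\ell(h),d)$ we have $\ve=[h]$ and $\alpha=[d\,d_\ell(h)]$. If $h=-u^2$, then $\psi=\alpha\,[2u]$ on $\ker\ve$.
\end{lemma}
\begin{proof}
The universal curves with a point of order $3$ or $7$ are \cite{Ku}
\[
y^2+(h+27)xy+(h+27)^2y=x^3,\qquad y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 .
\]
With $h=h_0(t)$ in the second case, they have $j=J_\ell(h)$ and $2c_4c_6\sim d_\ell(h)$. The character $\alpha\,[d\,d_\ell(h)]$ does not depend on the twist $d$. It becomes trivial over an extension of $\Q(h)$ of degree $1$ or $3$, so it is trivial over $\Q(h)$, and we may specialize. The other claims follow from Lemma \ref{psi} with $s=B_\ell/u$.
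\end{proof}

\subsection{Cubic characters}
Call $f\in\Q(t)$ a \emph{cyclic cubic map} if it has degree $3$ and is branched only over two conjugate points $\gamma\neq\bar\gamma$ of $\Q(\sqrt{-3})$. For $v\in\PP^1(K)$ put $\langle v\rangle_\gamma=(v-\gamma)/(v-\bar\gamma)$. In this subsection, $\equiv$ denotes equality modulo cubes in $K(\sqrt{-3})^\times$. A cubic character over $K$ is determined by its Kummer class in this group.

\begin{lemma}\label{cubic}
Let $f$ be a cyclic cubic map and let $t_1\in\PP^1(\Q)$. Then $v\in f(\PP^1(K))$ if and only if $\langle v\rangle_\gamma\equiv\langle f(t_1)\rangle_\gamma$. In that case $v$ has three preimages in $\PP^1(K)$. If $f(\infty)=\infty$, the cyclic extension $\Q(t)/\Q(f)$ has Kummer class $\langle f\rangle_\gamma^{\pm1}$.
\end{lemma}
\begin{proof}
Let $\tau$ be the point above $\gamma$. Comparing divisors shows that $\langle f(t)\rangle_\gamma$ is a constant multiple of $\langle t\rangle_\tau^3$. The map $t\mapsto\langle t\rangle_\tau$ is a bijection from $\PP^1(K)$ onto the group of elements of norm one. That group contains every cube root in $K(\sqrt{-3})$ of each of its elements.
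\end{proof}

The maps $h_0,h_2,v_0,v_1,v_2,w$ are cyclic cubic, and hence so is $h_1=49/h_0$. Indeed, writing each as $p/q$ as in Section \ref{tables}, we have
\[
\begin{array}{ll@{\qquad}ll}
h_0:&p^2+13pq+49q^2=(t^2-t+1)^3,& v_0:&p^2-pq+7q^2=(21t^2-12t+4)^3,\\
h_2:&p^2+13pq+49q^2=7(t^2-t+1)^3,& v_1:&p^2-pq+7q^2=7(21t^2+222t+889)^3,\\
w:&p^2+27q^2=(t^2+3)^3,& v_2:&p^2-pq+7q^2=49(3t^2-33t+3997)^3.
\end{array}
\]

\begin{lemma}\label{kappa}
Let $j=J_7(h)$ and $i\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] $\lambda_i=1$ if and only if $h=h_i(t)$ for some $t\in K$.
\item[(b)] $\ve=1$ and $\kappa^{\pm1}=\lambda_i$ if and only if $h=v_i(t)^2$ for some $t\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi=(1+3\sqrt{-3})/2$ and $\nu=\pi/\bar\pi$. Then $\pi$ is a root of $v^2-v+7$, and $\pi^2$ is a root of $h^2+13h+49$. Put $\xi=\langle h\rangle_{\pi^2}$.

The character $a^2$ cuts out the cover $X_1(7)\to X_0(7)$, which is the map $h_0$. So, for a suitable identification of cube roots of unity, its class is $\xi$. Replacing $h$ by $49/h$ shows that $b^2$ has class $\nu^2/\xi$. Hence $\lambda_i$ has class $\xi\nu^i$. At $t=\infty$ the maps $h_0,h_1,h_2$ take the values $\infty,0,-7$, where $\xi=1,\nu^2,\nu$. Part (a) now follows from Lemma \ref{cubic}.

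If $\ve=1$, write $h=v^2$ and $j=1728+s^2$ with $s=B_7(v^2)/v$. The character $\kappa$ cuts out the cover of the $s$-line by $X(2)$. This cover is cyclic cubic, is branched over $j=0$, and has rational points above $s=\infty$. So $\kappa^{\pm1}$ has the class of $R_-/R_+$, where $R_\pm=B_7(v^2)\pm24\sqrt{-3}\,v$. The polynomials $R_\pm$ are monic and coprime, and
\[
R_+R_-=(v^2-\pi^2)(v^2-\bar\pi^2)(v^4+5v^2+1)^3 .
\]
They are exchanged both by complex conjugation and by $v\mapsto-v$. So one of them is $(v-\pi)(v+\bar\pi)$ times a cube, and the other is its conjugate.

Put $x=\langle v\rangle_\pi$ and $y=\langle-v\rangle_\pi$. Then $\kappa^{\pm1}$ has class $x/y$, while $\lambda_i$ has class $xy\nu^i$. These agree up to inversion exactly when $x\equiv\nu^i$ or $y\equiv\nu^i$. The maps $v_0,v_1,v_2$ take the values $\infty,0,-7/13$ at $t=\infty,-2,\infty$, and there $\langle v\rangle_\pi=1,\nu,-\nu^2$. Part (b) follows from Lemma \ref{cubic}.
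\end{proof}

\subsection{Four known modular curves}

\begin{proposition}\label{known}
Each of the following groups has modular curve $\PP^1_\Q$, with the stated map to the $j$-line.
\begin{enumerate}
\item[(a)] $\cN(4)$, with $j=4x^3(8-x)$ \cite{DD,SZ}.
\item[(b)] $M_{\rm E}$, with $j$ as in row $(9,4)$ of Table \ref{tab2} (\cite{El}, in the normalization of \cite{SZ}).
\item[(c)] The two groups of type 7, with $j$ as in rows $(6,1)$ and $(10,3)$ of Table \ref{tab2} \cite{BJ,JM}.
\end{enumerate}
\end{proposition}

\section{Explicit models for the missing trace groups}\label{models}

For each of the fifty groups, we show that the image of $\rho_E$ is conjugate into it exactly when $E$ belongs to the corresponding family of Section \ref{tables}. For the moment we allow $t\in\PP^1(K)$.

\subsection{The types 1, 3, 5, 6 and 7}
Type 1 is the curve $X_0(2)$, and type 7 is covered by Proposition \ref{known}. By Lemma \ref{alpha}, type 3 means $h\sim-\ell$. Type 5 means $h\sim1$ and $d/d_3(h)\sim-1$ or $3$. For type 6, Lemma \ref{kappa}(b) gives $h=v_i(t)^2$. The four choices of $\alpha$ correspond to $d/d_7(h)\sim1,-7,-1,7$.

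\subsection{The type 2}
Consider first the condition $a=\det^k$. For $\ell=3$ it says that $\alpha\in\{1,\chi_3\}$. For $\ell=7$ it says that $\alpha\in\{1,\chi_7\}$ and that some $\lambda_i$ is trivial. Lemmas \ref{alpha} and \ref{kappa}(a) give the rows $(3,1)$ and $(7,i)$.

For $\ell=5$ it says that $a$ or $b$ lies in $\{1,\chi_5\}$. So, up to a twist by $5$, $E$ is the universal curve $y^2+(1-t)xy-ty=x^3-tx^2$ of \cite{Ku}, or its quotient by the point $(0,0)$ of order $5$. The invariants $c_{4,i},c_{6,i}$ of these two curves are listed in Section \ref{tables}; the second pair comes from V\'elu's formulas. This gives the rows $(5,i)$.

The condition $a=\ve\det^k$ says that the twist of $E$ by $\Delta$ satisfies $a=\det^k$. So we multiply $d$ by $h$ if $\ell\in\{3,7\}$, and by $t(t^2-11t-1)$ if $\ell=5$.

\subsection{The type 4}
Here $j=1728-s^2$. Two characters $[x]$ and $[y]$ agree on $\ker\ve$ exactly when $x\sim\pm y$. In each case below, the sign can be absorbed into $s$. By Lemma \ref{psi}, $\psi=1$ means $d\sim sj$, which is row $(4,1)$.

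For $\psi=\chi_8$ we need $d\sim2sj$ and $j=4x^3(8-x)$. Then $1728-j=4(x-6)^2\big((x+2)^2+8\big)$. The conic $y^2=(x+2)^2+8$ is parametrized by $x+2=2/t-t$ and $y=t+2/t$, and $s=2(x-6)y$. This is row $(8,1)$.

In the other cases $h=-u^2$, and $\psi=\alpha\,[2u]$ by Lemma \ref{alpha}. So $\psi=\chi_\ell$ means $d\sim2\ell u\,d_\ell(h)$. With $u=t$ for $\ell=3$ and $u=7t$ for $\ell=7$, we get the rows $(12,1)$ and $(28,1)$. The conditions $\psi=\beta$ and $\psi=\alpha$ mean $u=\pm6t^2$ and $u=\pm2t^2$, which are the rows $(12,2)$ and $(12,3)$.

\subsection{The type 8}
The group $M_{\rm E}$ is covered by Proposition \ref{known}. For the others we use Lemma \ref{cubic}, with a rational point supplied by complex multiplication. If $E$ has CM by an order whose $3$-adic completion is $\Z_3[\sqrt n]$, then its Tate module is free over this ring, and Galois acts linearly or conjugate-linearly. For $3\mid n$, the image modulo $9$ therefore lies in $M_{n\bmod9}$. Taking $n=-27$ gives a point of $X_{M_0}$ with $j=-12288000$, and taking $n=-3$ gives a point of $X_{M_{-3}}$ with $j=54000$. The only rational solutions of $J_3(h)=j$ are $h=-243$ and $h=27$ respectively.

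The cover $X_{M_0}\to X_0(9)$ is a form of $X_1(9)\to X_0(9)$, which has degree $3$ and is branched exactly over the two cusps $x^2+3x+9=0$. It has a rational point above $x=-6$. Both $-18/(w+3)$ and $-6w/(w+9)$ are cyclic cubic maps with these branch points, and both take the value $-6$. So either one parametrizes the values of $x$ that occur. The first gives row $(9,2)$. Dividing $E$ by its subgroup of order $3$ turns $M_0$ into $M_{\rm s}$ and $h$ into $729/h$, so the second gives row $(9,1)$.

By Lemma \ref{nine}, $X_{M_{-3}}\simeq\PP^1$ and the divisor of $h$ on it is divisible by $3$. Since $h$ takes the value $27$ at a rational point, $h=x^3$ for a function $x$ of degree $3$ defined over $\Q$. This function can ramify only above the elliptic point $h=-27$, and only with index $3$. By Riemann--Hurwitz it has two branch points. They form a Galois stable pair, so they are the roots of $x^2-3x+9$. The map $3(w+3)/(w-3)$ has these branch points and takes the value $3$. This gives row $(9,3)$.

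\subsection{Proof of Theorem \ref{main}}
Suppose that $\rho_E(G_\Q)\,\dot\subseteq\,G$ with $G\in\MT$. In a basis of $H_1(E(\mathbb C),\Z)$, complex conjugation is an integer matrix of trace $0$ and determinant $-1$. So Theorem \ref{groups} applies to a conjugate of $G$, and $E$ belongs to one of the families, with $t_0\in\PP^1(\Q)$. Outside row $(9,4)$ the value $t_0=\infty$ is not needed. Either it gives $j\in\{1728,\infty\}$, or the row depends on $t$ only through a cyclic cubic map, and then Lemma \ref{cubic} provides a finite parameter.

Conversely, suppose that $E$ belongs to one of the families. Then $\rho_E(G_\Q)\,\dot\subseteq\,M$ for the corresponding group $M$ of Definition \ref{fifty}. This group has full determinant, and it misses a trace by Lemma \ref{miss}. Taking $K=\Q(t)$ gives a non-constant map $\PP^1\to X_{\pm M}$, so $M$ has genus zero. Since $M$ has finite index, it lies in a maximal group that misses a trace, and that group also has genus zero. \qed

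\section{Tables of $j$-invariants and twist parameters}\label{tables}

The tables use $J_\ell$ and $d_\ell$ from Section \ref{fields}, together with the following functions.
\begin{gather*}
h_0=\frac{t^3-8t^2+5t+1}{t(t-1)},\qquad h_1=\frac{49}{h_0},\qquad h_2=\frac{-7(t^3-2t^2-t+1)}{t^3-t^2-2t+1},\qquad w=\frac{t^3-9t}{t^2-1},\\
v_0=\frac{91t^3-42t^2-28t+8}{4t(t-2)(5t-2)},\qquad v_1=\frac{-28(t+2)(t+25)(5t+33)}{71t^3+357t^2-5243t-23513},\\
v_2=\frac{-7(t^3+546t^2-10003t-205807)}{13t^3-777t^2-43414t+504259},\qquad z=3+5\left(\frac{4t^2+2t-1}{(t-1)(t^2+3t+1)}\right)^2,\\
\begin{aligned}
c_{4,1}&=t^4-12t^3+14t^2+12t+1,& c_{6,1}&=-(t^2+1)(t^4-18t^3+74t^2+18t+1),\\
c_{4,2}&=t^4+228t^3+494t^2-228t+1,& c_{6,2}&=-(t^2+1)(t^4-522t^3-10006t^2+522t+1).
\end{aligned}
\end{gather*}
The labels $(m,i)$ are those of \cite{JV}. Each entry in the last column gives one family for each label in its row, and $D$ denotes an arbitrary twist.

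\begin{table}[H]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
(m,i)&\text{type}&\ell&h&d/d_\ell(h)\\\hline\hline
(3,1)&2&3&27/t&1,\ -3\\
(6,3)&2&3&27/t&h,\ -3h\\
(7,i),\ i=1,2,3&2&7&h_{i-1}&1,\ -7\\
(14,i),\ i=1,2,3&2&7&h_{i-1}&h,\ -7h\\\hline
(6,2)&3&3&-27/t^2&D\\
(14,4)&3&7&-7/t^2&D\\\hline
(12,1)&4&3&-t^2&6t\\
(12,2)&4&3&-36t^4&D\\
(12,3)&4&3&-4t^4&D\\
(28,1)&4&7&-49t^2&2t\\\hline
(12,4)&5&3&729t^2&-1,\ 3\\\hline
(14,5)&6&7&v_2^2&D\\
(14,i),\ i=6,7&6&7&v_{7-i}^2&1,\ -7\\
(28,i),\ i=2,3&6&7&v_{3-i}^2&-1,\ 7\\\hline
(9,1)&8&3&729/(x^3-27),\quad x=-6w/(w+9)&D\\
(9,2)&8&3&x^3-27,\quad x=-18/(w+3)&D\\
(9,3)&8&3&x^3,\quad x=3(w+3)/(w-3)&D\\\hline
\end{array}
\]
\caption{The $36$ families with $j=J_\ell(h)$}\label{tab1}
\end{table}

\begin{table}[H]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}\hline
(m,i)&\text{type}&j&d\\\hline\hline
(2,1)&1&256(t+1)^3/t&D\\\hline
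(5,i),\ i=1,2&2&1728c_{4,i}^3/(c_{4,i}^3-c_{6,i}^2)&\{2,10\}\cdot c_{4,i}c_{6,i}\\
(10,i),\ i=1,2&2&1728c_{4,i}^3/(c_{4,i}^3-c_{6,i}^2)&\{2,10\}\cdot c_{4,i}c_{6,i}\,t(t^2-11t-1)\\\hline
(4,1)&4&1728-t^2&t(t^2-1728)\\
(8,1)&4&\frac{-4(t^2+2t-2)^3(t^2+10t-2)}{t^4}&\frac{(t^2+2t-2)(t^2+10t-2)}{(t^2+2)(t^2+8t-2)}\\\hline
(6,1)&7&2^{10}3^3t^3(1-4t^3)&D\\
(10,3)&7&z^3(z^2+5z+40)&D\\\hline
(9,4)&8&\frac{3^7(t^2-1)^3(t^6+3t^5+6t^4+t^3-3t^2+12t+16)^3(2t^3+3t^2-3t-5)}{(t^3-3t-1)^9}&D\\\hline
\end{array}
\]
\caption{The other $14$ families}\label{tab2}
\end{table}

\begin{remark}\label{misprints}
Expanding these entries gives the $j$-invariants tabulated in the arXiv version of \cite{JV}. It also gives the twist parameters there, up to squares and up to their order within a row. For instance, $v_2,v_1,v_0$ are seven times the functions $g_{14,5},g_{14,6},g_{14,7}$ of that paper. The following corrections are needed.
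\begin{enumerate}
\item In the tabulated $j_{12,2}$ and $j_{12,3}$, each $t^2$ should be $t^4$, as in \cite[\S5]{JV}.
\item In the tabulated $d_{14,3,1}$, the terms $-2-1$ should be $-2t-1$.
\item The displayed set of triples $(m,i,k)$ should be the set occurring in the table of twist parameters.
\item In row $(9,4)$ one must allow $t_0=\infty$, which gives $j=4374$; see \cite[Corollary 17]{V}.
\end{enumerate}
\end{remark}

\section{Concluding remarks}

The enumerations in \cite{JV} and \cite{V} find $52$ classes in $\MT$. Two of them have modular curves without rational points. They play no part in Theorem \ref{main}, and by using complex conjugation from the start we never meet them. We have also not needed to check that each of the fifty groups is maximal.

Lemmas \ref{hensel}--\ref{quadratic} make no reference to the genus. It would be interesting to know how much of the census in genera one and two in \cite{V} they explain.

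\end{document}
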